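\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\M}{\mathcal M}
\newcommand{\MM}{\overline{\mathcal M}}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathbb V}
\newcommand{\R}{\mathrm R}
\newcommand{\ct}{\mathit{ct}}
\newcommand{\rt}{\mathit{rt}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\title{The Gorenstein conjecture for $\MM_{g,n}$ has no finite repair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tautological rings of $\MM_{g,n}$ do not satisfy Poincar\'e duality. We ask what must be added to them to restore it. A Gorenstein extension closed under the natural operations must contain all cohomology in genus one and all even cohomology in genus two, and it needs new generators in every genus $g\geq 2$. Classes of bounded genus do not suffice. Neither do classes of bounded degree, nor Hurwitz cycles of bounded degree. Moreover, for even $g\geq 16$, no ring containing the tautological classes satisfies both Poincar\'e duality on $\MM_g$ and the vanishing part of Faber's conjecture on $\M_g$.
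\end{abstract}

\section{Introduction}

Faber \cite{Faber} conjectured that the tautological ring of $\M_g$ vanishes above codimension $g-2$ and has a perfect pairing into that codimension. Analogous Gorenstein conjectures were later made for stable curves and for curves of compact type. All three are false. Petersen and Tommasi \cite{PT} found the first counterexample, on $\MM_{2,n}$. Petersen \cite{Pet16} showed that in cohomology it first occurs at $n=20$, and Canning \cite{Can} extended it to all $g\geq 2$ with $2g+n\geq 24$. For compact type see \cite{Pet16,CLS}. Pixton \cite{Pix} recently disproved the original conjecture in genus $25$.

For stable curves one can still hope that the definition is at fault. The ring $H^\bullet(\MM_{g,n})$ satisfies Poincar\'e duality, so in cohomology the conjecture fails only because some classes are missing. In the counterexamples of \cite{PT,Can} the missing classes are explicit: they come from the bielliptic loci of Graber and Pandharipande \cite{GP}. Larger systems of rings have already been studied for other reasons, such as the $\mathcal H$-tautological ring of Lian \cite{Lian} and the semi-tautological extensions of Canning, Larson and Payne \cite{CLP}. Is some reasonably small enlargement of the tautological rings Gorenstein?

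We show that the answer is no, in several precise senses. The source of the obstruction is a supply of nonzero tautological classes that are orthogonal to every tautological class and also to \emph{every} class supported on the boundary. There is such a class for every cusp form of level one and in every genus $g\geq 2$, once the weight of the form is at least $g$.

Much of the method is due to others. Detecting bielliptic cycles by a diagonal in a boundary stratum goes back to \cite{GP}. It was developed by van Zelm \cite{vZ} and, using holomorphic forms of arbitrary weight, by Arena et al.\ \cite{ACC}. Canning \cite{Can} used bielliptic cycles to detect Gorenstein kernels in higher genus. The use of the decomposition theorem over $\A_2$ in Section \ref{genustwo} follows \cite{PT,Pet16}. What is new is the conclusion for arbitrary enlargements of the tautological rings.

Our results have two limits. They do not determine the tautological ring of $\M_g$, and say nothing about the completeness of the Faber--Zagier relations. They also fall short of the strongest statement one might hope for: we do not know whether the full cohomology is the \emph{only} Gorenstein extension.

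\subsection{Conventions}
We work over $\mathbf C$, with singular cohomology of stacks and rational coefficients. Tate twists are omitted. Degree means cohomological degree, and $RH^\bullet$ denotes the tautological subring. The local system on $\A_2$ or $\M_2$ attached to the representation of $\Sp_4$ of highest weight $\lambda$ is written $\V_\lambda$. It has weight $|\lambda|$.

\section{The main theorems and the plan of the proof}\label{plan}

An \emph{enlargement} is any collection $T$ of graded subrings
\[ RH^\bullet(\MM_{g,n})\subseteq T(g,n)\subseteq H^\bullet(\MM_{g,n}). \]
It is an \emph{extension} if it is stable under permutations of the markings, and under pushforward and pullback along gluing and forgetful maps. Pullbacks to a product must lie in the tensor product of the corresponding rings. These are the semi-tautological extensions of \cite{CLP}. We call $T(g,n)$ \emph{Gorenstein} if the intersection pairing on it is perfect, and we call $T$ Gorenstein if every $T(g,n)$ is.

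Our first theorem says that in low genus there is no room for choice.

\begin{thm}\label{A}
Let $S$ be an extension such that $S(2,n)$ is Gorenstein for all $n$. Then, for all $n$,
\[ S(1,n)=H^\bullet(\MM_{1,n})\qquad\text{and}\qquad S(2,n)\supseteq H^{\mathrm{even}}(\MM_{2,n}). \]
\end{thm}

The second says that the problem returns in each genus, whatever has been added in lower genus.

\begin{thm}\label{B}
Let $g\geq 2$ and $r\geq 0$. Suppose that $g+r$ is even, at least $12$, and different from $14$. Every Gorenstein subring of $H^\bullet(\MM_{g,2r})$ containing the tautological ring contains a class of degree $2(g+r-1)$ whose restriction to $\M_{g,2r}$ is not tautological.
\end{thm}

\begin{cor}\label{bounded}
A Gorenstein enlargement is not contained in an extension generated by classes of bounded genus, nor in one generated by classes of bounded degree. In particular, no finitely generated extension is Gorenstein.
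\end{cor}

The case $r=0$ of Theorem \ref{B} shows that the conjectures for $\MM_g$ and for $\M_g$ contradict each other, however the tautological ring is enlarged.

\begin{cor}\label{incompatible}
Let $g=12$, or let $g\geq 16$ be even. If a subring of $H^\bullet(\MM_g)$ contains the tautological ring and is Gorenstein, then its restriction to $\M_g$ is nonzero in codimension $g-1$.
\end{cor}

The bielliptic loci form an infinite family, so Corollary \ref{bounded} does not exclude them as a repair. Consider a space of admissible covers of degree $d$ with connected source, with any target genus and any ramification profiles. Map it to $\MM_{g,n}$ by remembering the source and some of the points over the marked points of the target. The pushforward of its fundamental class is a \emph{Hurwitz cycle of degree $d$}. Let $T_h$ be the smallest enlargement that contains all Hurwitz cycles of degree at most $h$ and is stable under permutations, forgetful pullbacks, and gluing and forgetful pushforwards.

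\begin{thm}\label{C}
Let $n>0$ be divisible by $4$. Let $\nu(n)$ be the number of normalized cuspidal eigenforms for $\SL_2(\Z)$ of weight $n+4$ whose central $L$-value is nonzero. If $h<\nu(n)$, then $T_h(2,n)$ is not Gorenstein.
\end{thm}

Luo \cite{Luo} proved that a positive proportion of these central values are nonzero when the weight is large. So the degree of the covers has to grow at least linearly with $n$, and no $T_h$ is Gorenstein.

\begin{rem}
These obstructions apply in Chow as well, by the argument of \cite{PT}. If a subring of $A^\bullet(\MM_{g,n})$ has a perfect intersection pairing, then it maps isomorphically onto a Gorenstein subring of cohomology.
\end{rem}

Here is the plan. Let $B(g,n)\subseteq H^\bullet(\MM_{g,n})$ be the span of the pushforwards of arbitrary classes along the gluing maps onto boundary divisors. By Deligne \cite[8.2.8]{Del}, there is an exact sequence
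\begin{equation}\label{deligne}
0\to B^k(g,n)\to H^k(\MM_{g,n})\to W_kH^k(\M_{g,n})\to 0 .
\end{equation}
A class is \emph{minimal} if it is orthogonal to $B(g,n)$. Let $I(g,n)$ be the ideal generated by $B(g,n)$, the classes $\psi_i$, and the classes $\kappa_j$ with $j>0$. It contains every tautological class of positive degree. We call a class \emph{invisible} if it is orthogonal to $I(g,n)$.

For a stable graph $A$, let $\xi_A\colon\MM_A\to\MM_{g,n}$ be the gluing map. We recall the excess intersection formula of \cite[Appendix A]{GP}. For any class $x$ on $\MM_{A'}$,
\begin{equation}\label{excess}
\xi_A^*\,\xi_{A'*}\,x=\sum_\Gamma \xi_{\Gamma\to A\,*}\Bigl(\xi_{\Gamma\to A'}^*x\cdot\prod_{e}(-\psi_e-\psi_e')\Bigr).
\end{equation}
Here $\Gamma$ runs over the graphs with contractions to $A$ and to $A'$ such that each edge of $\Gamma$ survives in at least one of them. The product is over the edges that survive in both.

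\begin{lem}\label{glue}
If $\beta_v$ is invisible for each vertex $v$ of $A$, then $\xi_{A*}(\bigotimes_v\beta_v)$ is invisible.
\end{lem}

\begin{proof}
By the projection formula, it suffices to show that $\xi_A^*I(g,n)$ lies in the ideal generated by the ideals $I$ of the vertices. This is clear for $\psi_i$ and $\kappa_j$. For $B(g,n)$, apply \eqref{excess} to a graph $A'$ with one edge. In each term, either $\Gamma$ has one more edge than $A$, so that the term is pushed forward from the boundary of some factor, or $\Gamma=A$, so that the term is divisible by $\psi_e+\psi'_e$.
\end{proof}

Cusp forms give invisible classes in genus one, and by Lemma \ref{glue} we can glue two of them to obtain invisible classes in any genus. Section \ref{genustwo} shows that the results are tautological, and Section \ref{cusp} shows that they are nonzero. Theorems \ref{A} and \ref{B} follow in Section \ref{contain}. Theorem \ref{C} is proved in Section \ref{humbert}.

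\section{Minimal classes in genus two}\label{genustwo}

We use the following known facts in genus one. Let $E_m\subseteq H^\bullet(\MM_{1,m})$ be the subspace on which the symmetric group acts by the sign character, where $m>1$.

\begin{thm}\label{genusone}\leavevmode
\begin{enumerate}
\item \emph{(Petersen \cite{Pet14})} The even cohomology of $\MM_{1,n}$ is tautological.
\item \emph{(Consani--Faber \cite{CF})} The space $E_m$ lies in degree $m$ and has Hodge types $(m,0)$ and $(0,m)$. Its $(m,0)$ part is the space of cusp forms of weight $m+1$ for $\SL_2(\Z)$.
\item \emph{(See \cite{Pet14} and \cite[\S2]{CLP11})} For $k>0$, the group $W_kH^k(\M_{1,n})$ is spanned by the pullbacks of $E_k$ along forgetful maps, and it vanishes if $k=1$ or $k>n$.
\end{enumerate}
\end{thm}

Thus $E_m\neq 0$ exactly when $m$ is odd, $m\geq 11$ and $m\neq 13$. In genus two we need one consequence of Petersen's computation of the cohomology of local systems on $\A_2$.

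\begin{thm}[Petersen \cite{Pet15}]\label{inner}
For $\lambda\neq 0$, the map $H^2_c(\A_2,\V_\lambda)\to H^2(\A_2,\V_\lambda)$ is zero.
\end{thm}

Let $\pi\colon\M^\ct_{2,n}\to\M_2^\ct=\A_2$ be the forgetful map. The preimage of $\M_2$ is $\M_{2,n}^\rt$. Over $\M_2$ the map is smooth and proper, and its fibre over $C$ is the Fulton--MacPherson space of $n$ points on $C$. By \cite{FM}, the $q$th cohomology group of this fibre is a sum of tensor powers $H^1(C)^{\otimes j}$ with $j\leq n$ and $j\equiv q \pmod 2$.

It follows that $\R^q\pi_*\Q|_{\M_2}$ is a sum of local systems $\V_\lambda$ with $|\lambda|\leq n$, and so extends to a local system $L^q$ on $\A_2$. The hyperelliptic involution acts on $L^q$ by $(-1)^q$. Hence $L^q$ has no cohomology on any open substack of $\A_2$ when $q$ is odd.

\begin{lem}\label{zero}
For even $k$, the natural map $H^k_c(\M_{2,n}^\ct)\to H^k(\M_{2,n}^\rt)$ is zero.
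\end{lem}

\begin{proof}
The map $\pi$ is proper with smooth source. The decomposition theorem \cite{BBD} gives
\[ \R\pi_*\Q\cong K\oplus\bigoplus_q L^q[-q], \]
where $K$ is supported on $\A_2\setminus\M_2$. The map in question vanishes on the summand coming from $K$. On the other summands it is the sum of the maps
\[ H^p_c(\A_2,L^q)\to H^p(\M_2,L^q),\qquad p+q=k. \]
If $p$ is odd, then so is $q$, and both groups vanish. If $p\geq 4$, the target vanishes, because the coarse space of $\M_2$ is affine of dimension three. If $p=0$, the source vanishes. Finally, let $p=2$. The map is zero on the nontrivial summands of $L^q$ by Theorem \ref{inner}, and on the trivial summands because $H^2(\M_2)=0$.
\end{proof}

\begin{prop}\label{minimal}
Every minimal class of even degree on $\MM_{2,n}$ is tautological.
\end{prop}

\begin{proof}
Let $\eta\colon\MM_{1,n+2}\to\MM_{2,n}$ be the gluing map. Its image $\Delta_0$ is the complement of $\M_{2,n}^\ct$. Suppose that $x$ has even degree and $\eta^*x=0$. By \cite[8.2.7]{Del}, $x$ restricts to zero on $\Delta_0$, so it comes from $H_c^\bullet(\M^\ct_{2,n})$. By Lemma \ref{zero} it vanishes on $\M_{2,n}$. Hence $x\in B(2,n)$ by \eqref{deligne}.

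A minimal class of even degree is therefore orthogonal to $\ker\eta^*$. By Poincar\'e duality it equals $\eta_*y$ for some $y$ of even degree, and $y$ is tautological by Theorem \ref{genusone}(1).
\end{proof}

\section{Cusp forms and bielliptic curves}\label{cusp}

Fix $g$ and $r$ as in Theorem \ref{B}, and put $m=g+r-1$, so that $E_m\neq 0$. Let
\[ \zeta\colon\MM_{1,m}\times\MM_{1,m}\to\MM_{g,2r} \]
be the map that takes curves $(X,p_1,\dots,p_m)$ and $(X',q_1,\dots,q_m)$ and glues $p_i$ to $q_i$ for $r<i\leq m$. The markings that remain are $p_1,\dots,p_r,q_1,\dots,q_r$.

\begin{prop}\label{taut}
For $u,v\in E_m$, the class $\zeta_*(u\otimes v)$ is invisible and tautological.
\end{prop}

\begin{proof}
The space $\MM_{1,m}$ has dimension $m$. A class of type $(m,0)$ or $(0,m)$ therefore pulls back to zero on every boundary divisor, and is annihilated by every class of type $(j,j)$ with $j>0$. So $u$ and $v$ are invisible, and by Lemma \ref{glue} so is $\zeta_*(u\otimes v)$.

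Now factor $\zeta$ through the map $\iota\colon\MM_{1,m}\times\MM_{1,m}\to\MM_{2,2m-2}$ that glues only $p_m$ to $q_m$. The class $\iota_*(u\otimes v)$ has even degree and is minimal, again by Lemma \ref{glue}. It is tautological by Proposition \ref{minimal}. Gluing the remaining $g-2$ pairs preserves tautological classes.
\end{proof}

Let $Z\subseteq\MM_{g,2r}$ be the closure of the locus of smooth curves having an involution that exchanges $p_i$ and $q_i$ for $i\leq r$ and has a quotient of genus one. It has pure dimension $2g-2+r$, hence codimension $m$. The next lemma is the computation of \cite{GP,vZ,ACC}. We include the proof for completeness.

\begin{lem}\label{diagonal}
There is a rational number $c>0$ such that, for all $u,v\in E_m$,
\[ \int_{\MM_{g,2r}}\zeta_*(u\otimes v)\cdot[Z]=c\int_{\MM_{1,m}}u\,v . \]
\end{lem}

\begin{proof}
We claim that $\zeta^{-1}(Z)$ meets $\M_{1,m}\times\M_{1,m}$ exactly in the diagonal.

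Suppose that $C=X\cup X'$ lies in $Z$, with $X$ and $X'$ smooth. Isomorphisms of stable curves extend to limits. So $C$ has an involution $\tau$ that exchanges $p_i$ and $q_i$ for $i\leq r$, and $\dim H^0(C,\omega_C)^\tau=1$. Let $G$ be the dual graph of $C$, which has two vertices and $g-1$ edges. Residues give a $\tau$-equivariant exact sequence
\[ 0\to H^0(X,\omega_X)\oplus H^0(X',\omega_{X'})\to H^0(C,\omega_C)\to H_1(G,\mathbf C)\to 0 . \]

If $\tau$ preserves both components, then $r=0$, and so $g\geq 12$. There are then at least six orbits of edges, so $H_1(G,\mathbf C)^\tau$ has dimension at least five. This is impossible.

Hence $\tau$ exchanges the components. The left-hand term of the sequence now has a one-dimensional invariant part, so $H_1(G,\mathbf C)^\tau=0$. If $\tau$ exchanged two edges, their difference would be an invariant cycle. Thus $\tau$ fixes every node. It follows that $\tau\colon X\to X'$ sends $p_i$ to $q_i$ for all $i\leq m$, and we are on the diagonal.

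Conversely, a point of the diagonal gives a curve with an involution exchanging its components. Near each node $xy=0$ the involution exchanges $x$ and $y$, and it fixes the smoothing parameter $t=xy$. So the pointed curve can be smoothed together with its involution, and it lies in $Z$. This proves the claim.

The diagonal has codimension $m$, which is the codimension of $Z$. Thus $\zeta^*[Z]$ restricts on $\M_{1,m}\times\M_{1,m}$ to a positive multiple $c$ of the class of the diagonal \cite[Proposition 7.1]{Ful}. On $\MM_{1,m}\times\MM_{1,m}$ these two cycles differ by a cycle supported on the boundary. Such a cycle is orthogonal to $u\otimes v$, and the lemma follows from the projection formula.
\end{proof}

\begin{rem}
For $g=2$ and $m=11$, the classes $u\otimes v$ are the products of cusp forms studied in \cite{PT}. The first arXiv version of that paper asserts that they push forward to zero on $\MM_{2,20}$. Lemma \ref{diagonal} shows that some do not. The application in \cite{PT} only requires the pushforwards to be tautological, and they are.
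\end{rem}

\section{What a Gorenstein ring has to contain}\label{contain}

The intersection pairing on $\MM_{1,m}$ is invariant under the symmetric group. It is therefore perfect on $E_m$, and $E_m$ is orthogonal to the other isotypic components.

\begin{proof}[Proof of Theorem \ref{B}]
Choose $u,v\in E_m$ with $\int uv\neq 0$, and put $\beta=\zeta_*(u\otimes v)$. By Proposition \ref{taut} and Lemma \ref{diagonal}, $\beta$ is tautological, invisible and nonzero. A Gorenstein ring containing the tautological classes thus contains a class $t$ of degree $2m$ with $\int\beta\, t\neq 0$. Then $t\notin I(g,2r)$, so $t$ is not the sum of a tautological class and an element of $B(g,2r)$. By \eqref{deligne}, its restriction to $\M_{g,2r}$ is not tautological.
\end{proof}

\begin{prop}\label{allcusp}
Let $T$ be an enlargement such that $T(2,n)$ is Gorenstein for all $n$. Let $S$ be any extension containing $T$. Then $S(1,n)=H^\bullet(\MM_{1,n})$ for all $n$.
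\end{prop}

\begin{proof}
Suppose that $E_m\not\subseteq S(1,m)$ for some $m$. Choose a nonzero $u\in E_m$ orthogonal to $E_m\cap S(1,m)$. Since $S(1,m)$ is the sum of its isotypic components, $u$ is orthogonal to all of $S(1,m)$.

Choose $v\in E_m$ with $\int uv\neq 0$, and take $g=2$ and $r=m-1$ in Section \ref{cusp}. The class $\beta=\zeta_*(u\otimes v)$ is nonzero and tautological, so it lies in $T(2,2r)$. For $s\in S(2,2r)$ we have $\zeta^*s\in S(1,m)\otimes S(1,m)$, and hence
\[ \int\beta\,s=\int(u\otimes v)\,\zeta^*s=0 . \]
This contradicts the Gorenstein property of $T(2,2r)$.

So $S$ contains every $E_m$. By Theorem \ref{genusone}(3), $S(1,n)$ surjects onto $W_kH^k(\M_{1,n})$ for all $k$. The boundary divisors of $\MM_{1,n}$ involve only spaces of genus zero, whose cohomology is tautological, and spaces $\MM_{1,n'}$ with $n'<n$. By induction on $n$ we get $B(1,n)\subseteq S(1,n)$, and \eqref{deligne} finishes the proof.
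\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The first assertion is Proposition \ref{allcusp} with $T=S$. For the second we use induction on $n$. Each boundary divisor of $\MM_{2,n}$ either involves only spaces of genus one, or has the form $\MM_{2,n'}\times\MM_{0,n-n'+2}$ with $n'<n$. By the first assertion and the induction hypothesis, $S(2,n)$ contains the even part of $B(2,n)$.

Let $x$ be a class of even degree orthogonal to $S(2,n)$. Then $x$ is minimal, so it is tautological by Proposition \ref{minimal}. Thus $x$ both lies in $S(2,n)$ and is orthogonal to it, which forces $x=0$. By Poincar\'e duality, $S(2,n)$ contains all even cohomology.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bounded}]
Fix an integer $h\geq 1$. For each of the two assertions we exhibit an extension that contains the given classes and contains no Gorenstein enlargement. Besides \eqref{excess}, we use the standard fact that the universal curve over $\MM_A$ is the union of the universal curves of the vertices. So forgetful pushforwards and pullbacks can be computed one vertex at a time.

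\emph{Bounded genus.} Let $S(g,n)$ be spanned by the classes $\xi_{A*}(\bigotimes_v x_v)$, where $x_v$ is arbitrary if $v$ has genus at most $h$ and tautological otherwise. Degenerating a vertex does not increase the genus, and tautological classes pull back to sums of products of tautological classes. So \eqref{excess} shows that $S$ is closed under products and gluing pullbacks. The other operations clearly preserve $S$. Thus $S$ is an extension containing all classes of genus at most $h$. For $g>h$, the restriction of $S(g,n)$ to $\M_{g,n}$ is tautological. By Theorem \ref{B}, $S$ contains no Gorenstein enlargement.

\emph{Bounded degree.} Let $U(n)\subseteq H^\bullet(\MM_{1,n})$ consist of the classes whose Hodge components of type $(p,q)$ vanish whenever $|p-q|>h$. This is a subring, because every class of even degree is tautological and hence of type $(p,p)$. Let $S(g,n)$ consist of the classes $x$ with the following property: for every stable graph $A$ and every vertex $v$ of genus one, the class $\xi_A^*x$ lies in the tensor product of $U(n_v)$ with the cohomology of the other factors.

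These subrings contain the tautological classes, and are closed under permutations and gluing pullbacks. The spaces $U(n)$ are preserved by forgetful pullback and pushforward, so $S$ is too. For gluing pushforwards, use \eqref{excess}. The part of $\Gamma$ lying over a genus one vertex of $A$ has at most one vertex of positive genus. Multiplication by $\psi$ classes and pushforward do not change $p-q$. So each term of \eqref{excess} has the required form.

Hence $S$ is an extension. It contains every class of degree at most $h$, but it contains no nonzero $E_m$ with $m>h$. By Proposition \ref{allcusp}, it contains no Gorenstein enlargement.
\end{proof}

\section{Humbert surfaces}\label{humbert}

It remains to prove Theorem \ref{C}. Write $n=2a$, with $a>0$ even. We need two more known results.

\begin{thm}\label{known}\leavevmode
\begin{enumerate}
\item \emph{(Harder \cite{Har}; see \cite{PT})} The weight $2a+2$ part of the Eisenstein cohomology in $H^2(\A_2,\V_{a,a})$ has dimension $\nu(2a)$. In particular, $\dim W_{2a+2}H^2(\A_2,\V_{a,a})\geq\nu(2a)$.
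\item \emph{(Tavakol \cite{Tav}; Petersen--Tommasi \cite{PT})} Restriction to a fibre of $\pi$ maps $RH^\bullet(\M^\rt_{2,n})$ isomorphically onto the monodromy invariant classes, for every $n$.
\end{enumerate}
\end{thm}

Let $Y\subset\A_2$ be the union of the Humbert surfaces of discriminants $1,4,\dots,h^2$. These are irreducible divisors, and the first is the locus of products. Each is the image of the product of two upper half planes under a rational conjugate of the diagonal embedding; see \cite[Chapter IX]{vdG}. If a genus two curve has a map of degree at most $h$ onto a genus one curve, then its Jacobian lies in $Y$. Put
\[ \mathcal U=\A_2\setminus Y\subseteq\M_2,\qquad \mathcal U_n=\pi^{-1}(\mathcal U)\subseteq\M_{2,n}^\rt . \]

\begin{lem}\label{restrict}
For every $n$, each class in $T_h(2,n)$ agrees on $\mathcal U_n$ with a tautological class.
\end{lem}

\begin{proof}
Hurwitz cycles with target of genus zero are tautological \cite{FP}. Those with target of genus one and degree at most $h$ have support disjoint from $\mathcal U_n$, since smooth covers are dense among admissible covers and $Y$ is closed. Those with target of genus two have degree one and are tautological.

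The property in the lemma is preserved by products, permutations, and forgetful pullbacks and pushforwards. It is preserved by attaching a rational tail, because all cohomology in genus zero is tautological. The images of the other gluing maps do not meet $\mathcal U_n$.
\end{proof}

\begin{lem}\label{survive}
If $h<\nu(2a)$, then some class $w\in W_{2a+2}H^2(\M_2,\V_{a,a})$ has nonzero restriction to $\mathcal U$.
\end{lem}

\begin{proof}
The kernel of $H^2(\A_2,\V_{a,a})\to H^2(\mathcal U,\V_{a,a})$ is the image of the cohomology with supports
\[ H^2_Y(\A_2,\V_{a,a})\cong H^0(Y^{\mathrm{sm}},\V_{a,a}), \]
where $Y^{\mathrm{sm}}$ is the smooth locus of $Y$. It has $h$ connected components. On each of them, the Zariski closure of the monodromy group contains a conjugate of $\SL_2\times\SL_2$.

Under the isomorphism $\Sp_4\cong\mathrm{Spin}_5$, this subgroup becomes $\mathrm{Spin}_4$. The representation of highest weight $(a,a)$ becomes the space of harmonic polynomials of degree $a$ in five variables, whose $\mathrm{Spin}_4$-invariants form a line. So the kernel has dimension at most $h$. Now apply Theorem \ref{known}(1).
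\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $F^\bullet$ denote the Leray filtration for $\pi$, over $\M_2$ or over $\mathcal U$. The Leray spectral sequence degenerates, so the graded pieces of $H^k$ are the groups $H^p(L^{k-p})$. The step $F^1$ is the kernel of restriction to a fibre. In even degree we have $F^1=F^2$, since $L^q$ has no cohomology for odd $q$.

The local system $\V_{a,a}$ is a summand of $H^1(C)^{\otimes n}$, and hence of $L^n$. Take $w$ as in Lemma \ref{survive}, and regard it as a class in $W_{n+2}H^2(\M_2,L^n)$. The Leray filtration is a filtration by mixed Hodge structures, so $w$ lifts to a class of weight $n+2$ in $F^2H^{n+2}(\M^\rt_{2,n})$. Classes of lowest weight extend to the compactification, so this lift is the restriction of some $x\in H^{n+2}(\MM_{2,n})$. We claim that
\begin{equation}\label{claim}
x\notin T_h(2,n)+B(2,n).
\end{equation}

Suppose otherwise. By Lemma \ref{restrict}, on $\mathcal U_n$ we can write
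\[ x=t+\sum_D i_{D*}\,y_D . \]
Here $t$ is tautological, and the sum runs over the divisors of curves with a rational tail. These have the form $D=\mathcal U_{n'}\times\MM_{0,n-n'+2}$ with $n'<n$.

The restriction of $y_D$ to a fibre of $D\to\mathcal U$ is monodromy invariant, and $\mathcal U$ has the same monodromy group as $\M_2$. By Theorem \ref{known}(2), we can subtract a tautological class from $y_D$ so that it vanishes on the fibres. After changing $t$ accordingly, we may assume that each $y_D$ lies in $F^2$. Gysin maps preserve the Leray filtration, so $t$ lies in $F^2$ as well. By Theorem \ref{known}(2) again, $t$ vanishes on $\mathcal U_n$.

Now pass to $F^2/F^3=H^2(\mathcal U,L^n)$. We find that $w|_{\mathcal U}$ lies in the sum of the images of the maps induced by the fibrewise Gysin maps of the divisors $D$. The cohomology of a fibre of $D$ involves only those $\V_\lambda$ with $|\lambda|\leq n'<n$. By Schur's lemma, these Gysin maps have zero projection to the $\V_{a,a}$-isotypic part of $L^n$. Hence $w|_{\mathcal U}=0$, a contradiction. This proves \eqref{claim}.

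By \eqref{claim} and Poincar\'e duality, there is a nonzero class $\beta\in H^{n+4}(\MM_{2,n})$ orthogonal to both $T_h(2,n)$ and $B(2,n)$. It is minimal, so it is tautological by Proposition \ref{minimal}. Thus $\beta$ is a nonzero element of $T_h(2,n)$ in the kernel of its pairing.
\end{proof}

\end{document}
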